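\documentclass[letterpaper, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title[A short proof for NLS with white noise dispersion]{A short proof of wellposedness for periodic nonlinear Schr\"odinger equations with white noise dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Stewart's theorem that the equation
\begin{equation*}
    i\,du = \Delta u \circ dW_t + \abs{u}^{p-1}u\;dt, \qquad 1<p\leq 3,
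\end{equation*}
is almost surely globally wellposed in $L^2(\bbT)$. One integration by parts in time, applied to the $L^4$ norm, yields the homogeneous and inhomogeneous Strichartz estimates together, for a fixed Brownian path. The solution is then found by a contraction in $L^4_{t,x}$. The same inequality bounds the fourth moment of its space-time norm, conditionally on the initial data. The proof uses no truncation, local time, duality argument, or function space adapted to the flow.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{eqn:NLS}
    \left\{\begin{array}{l}
        i\,du = \Delta u\circ dW_t + \abs{u}^{p-1} u\;dt\\
        u(0) = u_0
    \end{array}\right.
\end{equation}
on $\bbT = \bbR/(2\pi\bbZ)$, where $W$ is a real Brownian motion. The cubic case is a model for optical fibers whose dispersion varies rapidly and at random.

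On the line, the equation was solved by Marty~\cite{Marty} for Lipschitz nonlinearities, by de Bouard and Debussche~\cite{dBD} for $p<5$, and by Debussche and Tsutsumi~\cite{DT} for $p=5$. Pathwise Strichartz estimates on the line appear in~\cite{CG,DR}. On the torus, Chouk and Gubinelli~\cite{CG} treated $p=3$ by nonlinear Young integration, using the polynomial form of the nonlinearity. The whole range $1<p\leq 3$ is due to Stewart~\cite[Theorem 1]{Stewart}. He proves two Strichartz estimates in $L^4(\Omega\times[0,T]\times\bbT)$, the inhomogeneous one by expanding a fourfold Duhamel integral. He then solves a truncated equation and restarts it along a sequence of stopping times.

A pathwise route was later given by Robert~\cite[Theorem 1.4 and Example 1]{Robert}, as part of a general transference principle. It starts from the deterministic Strichartz estimate, carries it over to the modulated flow by means of the local time of $W$, and controls the Duhamel term through the theory of $U^p$ and $V^p$ spaces. For large data in the periodic cubic equation, it also uses the continuity of the local time. Closest to our method is the normal form approach of Gubinelli, Li, Li, and Oh~\cite[Appendix A]{GLLO}, who integrate by parts in the cubic equation to obtain unconditional wellposedness in $H^{1/6}(\bbT)$.

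\subsection{Main results}

Let $W$ be a Brownian motion with respect to a filtration $(\cF_t)_{t\geq0}$ satisfying the usual conditions. Initial data are $\cF_0$-measurable, and hence independent of $W$. As in~\cite{Stewart}, solutions are understood in the Duhamel sense, which is recalled in Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $1<p\leq 3$. Let $u_0\in L^4_\omega L^2_x$, or more generally let $u_0$ be any $\cF_0$-measurable random element of $L^2(\bbT)$.
\begin{enumerate}
\item[(i)] Equation~\eqref{eqn:NLS} has an adapted global solution $u$. Almost surely,
\begin{equation*}
    u\in C([0,\infty);L^2_x)\cap L^4_{t,\textup{loc}}L^4_x
    \quad\text{and}\quad \norm{u(t)}_{L^2_x}=\norm{u_0}_{L^2_x}\ \text{ for all } t\geq0.
\end{equation*}
\item[(ii)] Almost surely, for every $T>0$, $u$ is the only solution in $L^4([0,T]\times\bbT)$.
\item[(iii)] There is an absolute constant $C$ such that, for every $T>0$,
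\begin{equation}\label{eqn:moment}
    \E\Bigl[\,\norm{u}_{L^4([0,T]\times\bbT)}^4\Bigm|\cF_0\Bigr]\leq C(1+T)\bigl(1+\norm{u_0}_{L^2_x}\bigr)^{36/7}.
\end{equation}
Consequently $u\in L^4_\omega L^4_{t,\textup{loc}}L^4_x$, in the sense that there are stopping times $\tau_j\uparrow\infty$ with $\E\int_0^{\tau_j}\norm{u(t)}_{L^4_x}^4\,dt<\infty$. One can take $\tau_j=j$ if $u_0\in L^{36/7}_\omega L^2_x$, and $\tau_j=j\,\mathbf{1}_{\{\norm{u_0}_{L^2}\leq j\}}$ in general.
\end{enumerate}
\end{theorem}

This contains~\cite[Theorem 1]{Stewart} when ``loc'' refers to stopping times, which is the form delivered by the proof there. It also contains that theorem with deterministic time intervals when $(\cF_t)$ is the Brownian filtration, since $u_0$ is then deterministic.

There is a stronger reading that we do not prove. If $u_0$ is random, with a finite moment of order $4$ but not of order $36/7$, we do not show that the unconditional expectation $\E\norm{u}_{L^4([0,T]\times\bbT)}^4$ is finite for deterministic $T$. As far as we can see, the argument of~\cite{Stewart} does not show this either. For data of size $R\gg1$, each step of its iteration contributes up to $1$ to $\norm{u}_{L^4_{t,x}}^4$, and is shown to last, with probability at least $1/2$, for a time of order $R^{-16/3-\epsilon}$. Adding up the steps gives~\eqref{eqn:moment} with the larger exponent $16/3+\epsilon$.

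\subsection{Plan of the proof and obstacles}

Much of the work in the earlier proofs goes into passing from free solutions to solutions of
\begin{equation}\label{eqn:linear}
    i\,du=\Delta u\circ dW_t+F\,dt,\qquad u(a)=\phi,
\end{equation}
on an interval $I=[a,b]$, with $F$ only in $L^{4/3}_{t,x}$. We treat~\eqref{eqn:linear} from the start. The quantity $\norm{u(t)}_{L^4_x}^4$ is a sum of terms $e^{2in\ell W_t}c_{n,\ell}(t)$, whose amplitudes $c_{n,\ell}$ change only through $F$. Integrating by parts once gives, for $\abs{I}\leq1$,
\begin{equation*}
    \norm{u}_{L^4_{t,x}}\leq\delta(I)^{1/4}\bigl(\norm{u}_{L^\infty_tL^2_x}+\norm{F}_{L^{4/3}_{t,x}}\bigr).
\end{equation*}
Here $\delta(I)$ is essentially the $\ell^{4/3}$ norm of the integrals of the phases $e^{2in\ell W_t}$. These integrals have size $1/\abs{n\ell}$, so $\delta(I)$ is finite, and it is small on short intervals. The mass identity then absorbs the $L^\infty_tL^2_x$ norm. Since the estimate holds for a fixed path and has a small constant, a contraction on the unit ball of $L^4_{t,x}$ solves~\eqref{eqn:NLS}.

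The ingredients have well known sources. The expansion of the $L^4$ norm goes back to Zygmund~\cite{Zygmund} and Bourgain~\cite{Bourgain}, and we split off the resonant terms as in~\cite{Stewart}. Measuring a path by the integrals of $e^{i\xi W_t}$ is the idea of~\cite{CaG,CG}, and we estimate them by the It\^o--Tanaka trick (see~\cite{FGP}). Integration by parts against the phase is the basic step of normal form and modified energy arguments~\cite{TT,BIT,GKO,GLLO}. The final iteration is that of Tsutsumi~\cite{Tsutsumi}. Our observation is that this integration by parts, performed on the $L^4$ norm of a solution of the \emph{linear} equation, already proves the inhomogeneous estimate. It therefore needs no algebraic structure from the nonlinearity.

Section~\ref{sec:notation} fixes the notion of solution. The linear estimate is proved in Section~\ref{sec:strichartz}, and Theorem~\ref{thm:main} in Section~\ref{sec:gwp}.

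\section{Notation and Preliminaries}\label{sec:notation}

We normalize $\bbT$ to have measure $1$ and set $\hat f(k)=\int_\bbT f(x)e^{-ikx}\,dx$. The Hausdorff--Young inequality then reads $\norm{\hat f}_{\ell^4}\leq\norm{f}_{L^{4/3}}$. The letter $I$ denotes a compact interval $[a,b]\subset[0,\infty)$, and $L^q_{I,x}=L^q(I\times\bbT)$. All constants implied by $\lesssim$ are absolute. From stochastic calculus we use It\^o's formula and the following case of the Burkholder--Davis--Gundy inequality: if $H$ is continuous and adapted with $\abs{H}\leq1$, then
\begin{equation}\label{eqn:BDG}
    \E\sup_{s,t\in I}\Bigl\lvert\int_s^tH_r\,dW_r\Bigr\rvert^4\lesssim\abs{I}^2.
\end{equation}

For $\phi\in L^2_x$ and $F\in L^{4/3}_{I,x}$, the solution of~\eqref{eqn:linear} on $I$ is defined by Duhamel's formula, which in Fourier variables is
\begin{equation}\label{eqn:duhamel}\begin{split}
    \hat u(t,k)&=e^{ik^2W_t}\psi_k(t),\\
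    \psi_k(t)&=e^{-ik^2W_a}\hat\phi(k)-i\int_a^te^{-ik^2W_s}\hat F(s,k)\,ds.
\end{split}\end{equation}
This defines a distribution $u(t)$ for every continuous path $W$. For adapted processes, It\^o's formula shows that it is equivalent to the Stratonovich equation for each Fourier coefficient.

The function $N(z)=\abs{z}^{p-1}z$, with $1<p\leq3$, satisfies
\begin{equation}\label{eqn:N}
    \abs{N(z)}\leq1+\abs{z}^3,\qquad
    \abs{N(z)-N(w)}\leq3(1+\abs{z}^2+\abs{w}^2)\abs{z-w}.
\end{equation}
In particular $N$ maps $L^4_{I,x}$ into $L^{4/3}_{I,x}$. A \emph{solution of the nonlinear equation} on $I$ with data $\phi$ is a function $u\in L^4_{I,x}$ satisfying~\eqref{eqn:duhamel} with $F=N(u)$. We always use the representative for which~\eqref{eqn:duhamel} holds at every $t\in I$.

We will need one consequence of the triangle inequality.

\begin{lemma}\label{lem:convolution}
For finitely supported sequences $f,g,h$ on $\bbZ$,
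\begin{equation*}
    \Bigl\lVert\sum_k\abs{f_{k+\ell+n}\,g_{k+\ell}\,h_{k+n}\,h_k}\Bigr\rVert_{\ell^4_{n,\ell}}
    \leq\norm{f}_{\ell^4}\norm{g}_{\ell^4}\norm{h}_{\ell^2}^2.
\end{equation*}
\end{lemma}
\begin{proof}
For fixed $n$, the norm in the variable $\ell$ is at most
\begin{equation*}
    \Bigl(\sum_j\abs{f_{j+n}g_j}^4\Bigr)^{1/4}\sum_k\abs{h_{k+n}h_k}
    \leq\Bigl(\sum_j\abs{f_{j+n}g_j}^4\Bigr)^{1/4}\norm{h}_{\ell^2}^2.
\end{equation*}
Take fourth powers and sum over $n$.
\end{proof}

\section{Strichartz estimates}\label{sec:strichartz}

The path enters the estimates only through the quantities
\begin{equation*}
    \Phi_\xi(I)=\sup_{s,t\in I}\Bigl\lvert\int_s^te^{i\xi W_r}\,dr\Bigr\rvert,
    \qquad
    \delta(I)=2\abs{I}+\Bigl(\sum_{n\ell\neq0}\Phi_{2n\ell}(I)^{4/3}\Bigr)^{3/4},
\end{equation*}
where the sum is over pairs $(n,\ell)$ of nonzero integers. Call a continuous path \emph{admissible} if $\delta([0,T])<\infty$ for every $T$. For $I\subset[0,T]$ we have $\Phi_\xi(I)\leq\min\{\abs{I},\Phi_\xi([0,T])\}$. By dominated convergence, an admissible path therefore satisfies
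\begin{equation}\label{eqn:small}
    \lim_{h\to0}\ \sup\bigl\{\delta(I):I\subset[0,T],\ \abs{I}\leq h\bigr\}=0
    \qquad\text{for every }T.
\end{equation}

\begin{lemma}\label{lem:brownian}
For Brownian motion, $\norm{\delta(I)}_{L^4_\omega}\lesssim\abs{I}+\abs{I}^{3/5}$. In particular, almost every Brownian path is admissible.
\end{lemma}
\begin{proof}
Let $h=\abs{I}>0$ and $\xi\neq0$. By It\^o's formula,
\begin{equation*}
    \int_s^te^{i\xi W_r}\,dr=\frac{2}{\xi^2}\bigl(e^{i\xi W_s}-e^{i\xi W_t}\bigr)+\frac{2i}{\xi}\int_s^te^{i\xi W_r}\,dW_r.
\end{equation*}
Put $y=\abs{\xi}h^{1/2}$. From~\eqref{eqn:BDG} and the trivial bound $\Phi_\xi(I)\leq h$ we get
\begin{equation*}
    \norm{\Phi_\xi(I)}_{L^4_\omega}\lesssim h\min\{1,\,y^{-2}+y^{-1}\}\lesssim h\,y^{-4/5}=h^{3/5}\abs{\xi}^{-4/5}.
\end{equation*}
The claim follows from Minkowski's inequality, since $\sum_{n\ell\neq0}\abs{n\ell}^{-16/15}<\infty$.
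\end{proof}

The next statement is deterministic.

\begin{theorem}\label{thm:strichartz}
Let $W$ be admissible, $\abs{I}\leq1$, $\phi\in L^2_x$ and $F\in L^{4/3}_{I,x}$. The solution $u$ of~\eqref{eqn:linear} belongs to $C(I;L^2_x)\cap L^4_{I,x}$. With $M=\sup_{t\in I}\norm{u(t)}_{L^2_x}$, it satisfies
\begin{gather}
    \norm{u(t)}_{L^2_x}^2=\norm{\phi}_{L^2_x}^2+2\operatorname{Im}\int_a^t\!\!\int_\bbT F\,\overline{u}\,dx\,ds,\label{eqn:mass}\\
    \norm{u}_{L^4_{I,x}}^4\leq\delta(I)\Bigl(M^4+4M^3\abs{I}^{1/4}\norm{F}_{L^{4/3}_{I,x}}\Bigr).\label{eqn:key}
\end{gather}
If moreover $\delta(I)\leq1/16$, then
\begin{equation}\label{eqn:strichartz}\begin{split}
    \norm{u}_{L^4_{I,x}}&\leq2\delta(I)^{1/4}\Bigl(\norm{\phi}_{L^2_x}+2\norm{F}_{L^{4/3}_{I,x}}\Bigr),\\
    M&\leq2\norm{\phi}_{L^2_x}+3\norm{F}_{L^{4/3}_{I,x}}.
\end{split}\end{equation}
\end{theorem}
\begin{proof}
Suppose first that $\phi$ and $F$ have only finitely many nonzero Fourier modes in $x$. Then the same holds for $u$, all the norms above are finite, and the $\psi_k$ in~\eqref{eqn:duhamel} are absolutely continuous. Differentiating $\sum_k\abs{\psi_k}^2$ gives~\eqref{eqn:mass}.

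Since $(k+\ell+n)^2-(k+\ell)^2-(k+n)^2+k^2=2n\ell$, we have
\begin{equation}\label{eqn:expansion}
    \norm{u(t)}_{L^4_x}^4=\sum_{n,\ell}e^{2in\ell W_t}c_{n,\ell}(t),
    \qquad
    c_{n,\ell}=\sum_k\psi_{k+\ell+n}\,\overline{\psi_{k+\ell}}\;\overline{\psi_{k+n}}\,\psi_k.
\end{equation}
The terms with $n\ell=0$ add up to $2\norm{\psi}_{\ell^2}^4-\norm{\psi}_{\ell^4}^4\leq2M^4$. In each remaining term we integrate by parts:
\begin{equation}\label{eqn:parts}\begin{split}
    \int_a^be^{2in\ell W_t}c_{n,\ell}(t)\,dt
    ={}&c_{n,\ell}(a)\int_a^be^{2in\ell W_t}\,dt\\
    &+\int_a^bc_{n,\ell}'(s)\int_s^be^{2in\ell W_t}\,dt\,ds.
\end{split}\end{equation}
Both integrals of the phase are bounded by $\Phi_{2n\ell}(I)$. To bound the amplitudes, note that $\norm{\psi}_{\ell^4}\leq\norm{\psi}_{\ell^2}\leq M$, while $\norm{\psi'(s)}_{\ell^4}\leq\norm{F(s)}_{L^{4/3}_x}$ by Hausdorff--Young. Lemma~\ref{lem:convolution} thus gives
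\begin{equation*}
    \norm{c(a)}_{\ell^4_{n,\ell}}\leq M^4,\qquad
    \norm{c'(s)}_{\ell^4_{n,\ell}}\leq4M^3\norm{F(s)}_{L^{4/3}_x}.
\end{equation*}
(When the derivative falls on one of the last two factors of $c_{n,\ell}$, first substitute $(k,\ell)\mapsto(k+\ell,-\ell)$, which exchanges them with the first two.) Summing~\eqref{eqn:parts} by H\"older's inequality in $(n,\ell)$, we obtain from~\eqref{eqn:expansion}
\begin{equation*}
    \norm{u}_{L^4_{I,x}}^4\leq\delta(I)\Bigl(M^4+4M^3\int_I\norm{F(s)}_{L^{4/3}_x}\,ds\Bigr).
\end{equation*}
H\"older's inequality in $s$ now gives~\eqref{eqn:key}.

Write $X=\norm{u}_{L^4_{I,x}}$ and $Y=\norm{F}_{L^{4/3}_{I,x}}$. By~\eqref{eqn:key}, $X^4\leq\delta(I)(M+Y)^4$. By~\eqref{eqn:mass}, $M^2\leq\norm{\phi}_{L^2_x}^2+2XY$. Hence
\begin{equation*}
    M\leq\norm{\phi}_{L^2_x}+X+Y,\qquad
    X\leq\delta(I)^{1/4}\bigl(\norm{\phi}_{L^2_x}+X+2Y\bigr).
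\end{equation*}
If $\delta(I)^{1/4}\leq1/2$, we can absorb $X$ in the second inequality, and~\eqref{eqn:strichartz} follows.

Finally, the pairs $(\phi,F)$ considered so far are dense in $L^2_x\times L^{4/3}_{I,x}$. By~\eqref{eqn:small}, $I$ can be cut into finitely many intervals on which~\eqref{eqn:strichartz} applies. The linear map $(\phi,F)\mapsto u$ therefore extends to a bounded map into $C(I;L^2_x)\cap L^4_{I,x}$, and~\eqref{eqn:duhamel} and~\eqref{eqn:mass}--\eqref{eqn:strichartz} all pass to the limit.
\end{proof}

\section{Global wellposedness for \texorpdfstring{$p\leq3$}{p <= 3}}\label{sec:gwp}

We first solve the equation on a short interval, for a fixed path.

\begin{prop}\label{prop:local}
Let $W$ be admissible, $\abs{I}\leq1$ and $\phi\in L^2_x$. Every solution of the nonlinear equation on $I$ with data $\phi$ is continuous in $L^2_x$ and has constant $L^2_x$ norm. If
\begin{equation}\label{eqn:step}
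    \delta(I)^{1/4}\leq\bigl(2\norm{\phi}_{L^2_x}+40\bigr)^{-1},
\end{equation}
then there is exactly one such solution with $\norm{u}_{L^4_{I,x}}\leq1$.
\end{prop}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:strichartz}, because $N(u)\overline u$ is real. For the second, let $\cT u$ be the solution of~\eqref{eqn:linear} with $F=N(u)$. If $u$ and $v$ lie in the closed unit ball of $L^4_{I,x}$, then~\eqref{eqn:N} and H\"older's inequality give
\begin{equation*}
    \norm{N(u)}_{L^{4/3}_{I,x}}\leq2,\qquad
    \norm{N(u)-N(v)}_{L^{4/3}_{I,x}}\leq9\norm{u-v}_{L^4_{I,x}}.
\end{equation*}
By~\eqref{eqn:strichartz} and~\eqref{eqn:step},
\begin{align*}
    \norm{\cT u}_{L^4_{I,x}}&\leq2\delta(I)^{1/4}\bigl(\norm{\phi}_{L^2_x}+4\bigr)\leq1,\\
    \norm{\cT u-\cT v}_{L^4_{I,x}}&\leq36\,\delta(I)^{1/4}\norm{u-v}_{L^4_{I,x}}\leq\tfrac9{10}\norm{u-v}_{L^4_{I,x}}.
\end{align*}
So $\cT$ is a contraction of this ball.
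\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:brownian}, we may discard a null set and assume that every path is admissible.

\emph{Existence and uniqueness.}
Fix $\omega$ and $T$, and cut $[0,T]$ into $J$ equal intervals. By~\eqref{eqn:small}, for all large $J$ each of them satisfies~\eqref{eqn:step} with $\phi=u_0$, and so has length at most $1$. Since the $L^2_x$ norm is conserved, Proposition~\ref{prop:local} applies on these intervals one after another. This gives a solution on $[0,T]$ which is continuous in $L^2_x$ and has constant norm. Given two solutions in $L^4([0,T]\times\bbT)$, take $J$ so large that both also have $L^4_{I,x}$ norm at most $1$ on each of the intervals $I$. By the proposition they agree on the first interval, then on the second, and so on. As $T$ is arbitrary, we obtain a unique global solution $u$.

\emph{Adaptedness.}
The event that all $J$ intervals satisfy~\eqref{eqn:step} with $\phi=u_0$ belongs to $\cF_T$. On this event, $u(T)$ is obtained by $J$ successive Picard iterations, each started at $0$. By~\eqref{eqn:duhamel}, the iterates and their limits are measurable functions of $u_0$ and $W|_{[0,T]}$. These events cover $\Omega$ as $J$ varies, so $u(T)$ is $\cF_T$-measurable. Being continuous, $u$ is also predictable. This proves (i) and (ii).

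\emph{The fourth moment.}
Let $R=1+\norm{u_0}_{L^2_x}$. Let $I$ be any interval of length $h\leq1$, and set $Z=(h+\norm{u}_{L^4_{I,x}}^4)^{1/4}$, which is finite. By~\eqref{eqn:N}, $\norm{N(u)}_{L^{4/3}_{I,x}}\leq2Z^3$. Since $h\leq\delta(I)$, inequality~\eqref{eqn:key} gives
\begin{equation*}
    Z^4\leq2\delta(I)R^4+8\delta(I)R^3h^{1/4}Z^3.
\end{equation*}
Using $AZ^3\leq\frac14A^4+\frac34Z^4$, we conclude that
\begin{equation}\label{eqn:apriori}
    \norm{u}_{L^4_{I,x}}^4\lesssim\delta(I)R^4+h\,\delta(I)^4R^{12}.
\end{equation}
Take $h=R^{-20/7}$ and cover $[0,T]$ by at most $(1+T)/h$ intervals $[mh,(m+1)h]$. Both $R$ and $h$ are $\cF_0$-measurable, and $W$ is independent of $\cF_0$. Summing~\eqref{eqn:apriori} and applying Lemma~\ref{lem:brownian} therefore yields
\begin{equation*}
    \E\Bigl[\,\norm{u}_{L^4([0,T]\times\bbT)}^4\Bigm|\cF_0\Bigr]
    \lesssim\frac{1+T}{h}\bigl(h^{3/5}R^4+h^{17/5}R^{12}\bigr)=2(1+T)R^{36/7}.
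\end{equation*}
This is~\eqref{eqn:moment}. The rest of (iii) follows by taking $T=j$ and integrating over $\Omega$, or over the event $\{\norm{u_0}_{L^2_x}\leq j\}\in\cF_0$.
\end{proof}

\begin{rmk}
The exceptional null set depends only on $W$, and not on $u_0$ or $p$. The path $W_t=t$ is also admissible, since then $\Phi_\xi(I)\leq2/\abs{\xi}$. The same argument therefore gives global existence and uniqueness for the deterministic equation with $L^2(\bbT)$ data, a theorem of Bourgain~\cite{Bourgain}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BIT}
A.~V. Babin, A.~A. Ilyin, and E.~S. Titi.
On the regularization mechanism for the periodic Korteweg--de Vries equation.
\emph{Comm. Pure Appl. Math.}, 64:591--648, 2011.

\bibitem{Bourgain}
J.~Bourgain.
Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations.
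\emph{Geom. Funct. Anal.}, 3:107--156, 1993.

\bibitem{CaG}
R.~Catellier and M.~Gubinelli.
Averaging along irregular curves and regularisation of ODEs.
\emph{Stochastic Process. Appl.}, 126:2323--2366, 2016.

\bibitem{CG}
K.~Chouk and M.~Gubinelli.
Nonlinear PDEs with modulated dispersion I: Nonlinear Schr\"odinger equations.
\emph{Comm. Partial Differential Equations}, 40:2047--2081, 2015.

\bibitem{dBD}
A.~de~Bouard and A.~Debussche.
The nonlinear Schr\"odinger equation with white noise dispersion.
\emph{J. Funct. Anal.}, 259:1300--1321, 2010.

\bibitem{DT}
A.~Debussche and Y.~Tsutsumi.
1D quintic nonlinear Schr\"odinger equation with white noise dispersion.
\emph{J. Math. Pures Appl.}, 96:363--376, 2011.

\bibitem{DR}
R.~Duboscq and A.~R\'eveillac.
On a stochastic Hardy--Littlewood--Sobolev inequality with application to Strichartz estimates for a noisy dispersion.
\emph{Ann. H. Lebesgue}, 5, 2022.

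\bibitem{FGP}
F.~Flandoli, M.~Gubinelli, and E.~Priola.
Well-posedness of the transport equation by stochastic perturbation.
\emph{Invent. Math.}, 180:1--53, 2010.

\bibitem{GLLO}
M.~Gubinelli, G.~Li, J.~Li, and T.~Oh.
Nonlinear PDEs with modulated dispersion IV: normal form approach and unconditional uniqueness.
arXiv:2505.24270.

\bibitem{GKO}
Z.~Guo, S.~Kwon, and T.~Oh.
Poincar\'e--Dulac normal form reduction for unconditional well-posedness of the periodic cubic NLS.
\emph{Comm. Math. Phys.}, 322:19--48, 2013.

\bibitem{Marty}
R.~Marty.
On a splitting scheme for the nonlinear Schr\"odinger equation in a random medium.
\emph{Commun. Math. Sci.}, 4:679--705, 2006.

\bibitem{Robert}
T.~Robert.
Remarks on nonlinear dispersive PDEs with rough dispersion management.
arXiv:2410.23038.

\bibitem{Stewart}
G.~Stewart.
On the wellposedness for periodic nonlinear Schr\"odinger equations with white noise dispersion.
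arXiv:2208.03391.

\bibitem{TT}
H.~Takaoka and Y.~Tsutsumi.
Well-posedness of the Cauchy problem for the modified KdV equation with periodic boundary condition.
\emph{Int. Math. Res. Not.}, 2004(56):3009--3040, 2004.

\bibitem{Tsutsumi}
Y.~Tsutsumi.
$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups.
\emph{Funkcial. Ekvac.}, 30:115--125, 1987.

\bibitem{Zygmund}
A.~Zygmund.
On Fourier coefficients and transforms of functions of two variables.
\emph{Studia Math.}, 50:189--201, 1974.

\end{thebibliography}
\end{document}
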